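\documentclass[12pt]{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newdefinition{example}[theorem]{Example}
\newproof{proof}{Proof}
\newproof{poOne}{Proof of Theorem \ref{T:main}}
\newproof{poTwo}{Proof of Theorem \ref{T:weights}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\aM}{\widetilde{\mathcal{M}}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}

\begin{document}

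\begin{frontmatter}

\title{Decomposing $m$-isometric tuples in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le proved that an $m$-isometric tuple of matrices, or of algebraic operators, is a spherical isometry plus a commuting nilpotent tuple. We show that on an arbitrary Hilbert space an $m$-isometric tuple is a spherical unitary plus a commuting nilpotent tuple if and only if its adjoint is $m$-isometric. This holds automatically when the Taylor spectrum is totally disconnected. It also holds automatically in every finite von Neumann algebra, and in no other von Neumann algebra. We find the exact relations satisfied by the nilpotent part, and we decompose $(A,m)$-isometric tuples affiliated with a finite von Neumann algebra for every positive injective $A$.
\end{abstract}

\begin{keyword}
$m$-isometry \sep nilpotent \sep commuting tuple \sep finite von Neumann algebra
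\MSC[2020] 47A13 \sep 47A11 \sep 47C15
\end{keyword}

\end{frontmatter}

\section{Introduction}

A bounded operator $T$ on a complex Hilbert space $\cH$ is an $m$-isometry if, for every $h\in\cH$, the sequence $\|T^nh\|^2$ is a polynomial in $n$ of degree less than $m$. The theory of these operators is due to Agler \cite{Agler} and to Agler and Stankus \cite{AS}. One obtains examples by adding a commuting nilpotent to an isometry \cite{BMN}. There are no other examples among matrices \cite{AHS}, or among algebraic operators (see \cite{JJS,Le}). In general there are others, such as the Dirichlet shift.

Gleason and Richter \cite{GR} extended the notion to tuples, and Sid Ahmed and Saddi \cite{SS} allowed a weight $A$. For a commuting tuple $\bT=[T_1,\ldots,T_d]$, put
\[\Phi_{\bT}(X)=\sum_{j=1}^dT_j^*XT_j,\qquad \Delta_{\bT}(X)=\Phi_{\bT}(X)-X.\]
Then $\bT$ is \emph{$(A,m)$-isometric} if $\Delta_{\bT}^m(A)=0$, and it is a \emph{spherical $A$-isometry} if $\Delta_{\bT}(A)=0$. We omit $A$ from these terms when $A=I$. A \emph{spherical unitary} is a spherical isometry consisting of normal operators. A \emph{nilpotent tuple} is a commuting tuple of nilpotent operators. We call $\bT$ a \emph{Jordan tuple} if $\bT=\bS+\bN$, where $\bS$ is a spherical unitary and $\bN$ is a nilpotent tuple commuting with $\bS$.

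Le \cite[Theorem 1.1]{Le} proved that every $(A,m)$-isometric tuple of matrices is a spherical $A$-isometry plus a commuting nilpotent tuple. For $A=I$, this says that the tuple is a Jordan tuple. His proof covers algebraic operators as well. It starts from the decomposition into generalized eigenspaces, so the two summands are available from the outset. Without algebraicity there may be no eigenvectors, and the summands have to be constructed.

\begin{question}
Which $m$-isometric tuples on an arbitrary Hilbert space are Jordan tuples?
\end{question}

\begin{question}
Which von Neumann algebras can replace the matrix algebras in Le's theorem?
\end{question}

We answer both questions. Write $\bT^*=[T_1^*,\ldots,T_d^*]$, and let $\sigma(\bT)$ be the Taylor spectrum. The \emph{local spectrum} $\sigma_{\bT}(h)$ is the complement of the set of points near which $h=\sum_j(z_j-T_j)h_j(z)$ with holomorphic $\cH$-valued functions $h_j$. It is a compact subset of $\sigma(\bT)$. We say that $\bT$ has the \emph{splitting property} if, for every $\epsilon>0$, each $h\in\cH$ is a finite sum of vectors whose local spectra are subsets of $\sigma_{\bT}(h)$ of diameter less than $\epsilon$. An \emph{arc} is a homeomorphic image of $[0,1]$.

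\begin{theorem}\label{T:main}
Let $\bT$ be an $m$-isometric tuple on an arbitrary Hilbert space. Then $\bT$ is a Jordan tuple if and only if $\bT^*$ is $m$-isometric. Moreover, $\bT$ is a Jordan tuple in each of the following cases.
\begin{enumerate}[(a)]
\item $\bT^*$ is $(B,n)$-isometric for some $n$ and some injective bounded operator $B$.
\item $T_1,\ldots,T_d$ belong to a finite von Neumann algebra.
\item $\sigma(\bT)$ is totally disconnected. More generally, $\sigma(\bT)$ contains no arc and $\bT$ has the splitting property.
\end{enumerate}
When it exists, the decomposition $\bT=\bS+\bN$ is unique, $\bS$ lies in the center of the unital $C^*$-algebra $C^*(\bT)$, and
\begin{equation}\label{E:relations}
(S_1^*N_1+\cdots+S_d^*N_d)^k\,\bN^{\alpha}=0\quad\text{whenever }2k+|\alpha|\geq m.
\end{equation}
Conversely, every Jordan tuple satisfying \eqref{E:relations} is $m$-isometric.
\end{theorem}

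An algebraic tuple has finite spectrum, so it falls under (c). For $m=2$, the relations \eqref{E:relations} were found by Richter and Sundberg for matrices and by Le for algebraic tuples; see \cite[Section 3]{Le}.

Now let $\cM$ be a finite von Neumann algebra. The closed densely defined operators affiliated with $\cM$ form an ordered $*$-algebra $\aM$, in which every injective element is invertible (see, for instance, \cite{Nayak}). The definitions above therefore make sense in $\aM$. We say that $\cM$ has \emph{bounded degree} if it is a finite direct sum of algebras of the form $M_n(L^\infty(\Omega))$.

\begin{theorem}\label{T:weights}
Let $\cM$ be a finite von Neumann algebra, let $A\in\aM$, and let $\bT$ be an $(A,m)$-isometric tuple in $\aM$. Suppose that either
\begin{enumerate}[(a)]
\item $A$ is positive and injective, or
\item $\cM$ has bounded degree.
\end{enumerate}
Then $\bT=\bS+\bN$ in $\aM$, where $\bS$ is a spherical $A$-isometry and $\bN$ is a nilpotent tuple commuting with $\bS$. In case (a) we have $\bN^\alpha=0$ for $|\alpha|=m$, and $\bS$, $\bN$ are bounded if $\bT$, $A$, $A^{-1}$ are bounded.
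\end{theorem}

The new content is in (a). Part (b) contains Le's theorem and follows from it by a pointwise argument; we record it because it is as far as one can go with arbitrary $A$. This is one of the sharpness statements in the next theorem.

\begin{theorem}\label{T:sharp}
In each of the following situations there is an $(A,m)$-isometric tuple $\bT$ that is not a spherical $A$-isometry plus a commuting nilpotent tuple.
\begin{enumerate}[(a)]
\item $A=I$, $m=2$, $d$ is arbitrary, and $\bT$ lies in any prescribed von Neumann algebra that is not finite.
\item $A=I$, $m=3$, and $\sigma(\bT)$ is any prescribed rectifiable arc in the unit sphere of $\C^d$.
\item $d=1$, and $A$, $\bT$ lie in any prescribed finite von Neumann algebra $\cM$ that is not of bounded degree. Here $A$ can be chosen to be a projection, or to be a self-adjoint unitary, and no decomposition exists even in $\aM$.
\end{enumerate}
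\end{theorem}

In particular, for $d=1$ and $m\geq3$, all $m$-isometries with spectrum in a compact subset $K$ of the circle decompose if and only if $K$ is totally disconnected.

The closest earlier result in infinite dimensions is due to Helton \cite{Helton}. He showed that an operator is self-adjoint plus a commuting nilpotent exactly when both it and its adjoint are $m$-symmetric for some $m$; see \cite{BH} for commuting families with real spectrum. For $d=1$, the first assertion of Theorem \ref{T:main} is the counterpart of Helton's theorem on the circle, and we do not regard that case as new. For $m=1$, the first assertion and case (b) follow from Athavale's theorem that spherical isometries are subnormal \cite{Athavale}. The problem of \emph{extending} a tuple to a Jordan tuple is a different one; see the recent counterexample of Evert and McCullough \cite{EM}.

Our use of distributions and orthogonal spectral subspaces follows the one-variable work of Helton \cite{Helton} and Agler \cite{Agler}. On the sphere, a multiplicative smooth functional calculus is not available in general. We show that the \emph{hereditary} calculus nevertheless extends to smooth functions, and that this is enough.

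Two questions remain open here. We do not know whether the splitting property can be omitted from Theorem \ref{T:main}(c) when $d\geq2$. We also give no criterion for a decomposition in which the spherical isometry is not normal.

\section{Smooth hereditary calculus and applications}

Call a commuting tuple $\bT$ \emph{tempered} if there are a constant $C$ and an integer $s\geq0$ such that
\[\frac{|\alpha|!}{\alpha!}\|\bT^\alpha\|^2\leq C(1+|\alpha|)^s\quad\text{for all multiindices }\alpha.\]
This condition passes to $\bT^*$. An $m$-isometric tuple is tempered, since
\[\sum_{|\alpha|=n}\frac{n!}{\alpha!}(\bT^{\alpha})^*\bT^\alpha=\Phi_{\bT}^n(I)=\sum_{k<m}\binom nk\Delta_{\bT}^k(I).\]
A \emph{test function} is an element of $C_c^\infty(\C^d)$, and $\|f\|_r$ denotes its $C^r$ norm. We fix a real test function $\chi$ equal to $1$ near the closed unit ball. The letter $C$ denotes constants that may change from line to line.

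\begin{proposition}\label{P:calculus}
Let $A$ be a bounded operator and let $\bT$ be tempered and $(A,m)$-isometric. There is a linear map $u=u_{A,\bT}$ from $C^\infty(\C^d)$ into $C^*(A,\bT)$ with the following properties.
\begin{enumerate}[(i)]
\item $u(1)=A$, $u(z_jf)=u(f)T_j$ and $u(\bar z_jf)=T_j^*u(f)$.
\item $u(f)=0$ if $f$ vanishes near the unit sphere.
\item There are $C$ and $r$ such that $\|u(f)\|\leq C\|f\|_r$ for all test functions $f$.
\item $u_{A,\bT}(f)^*=u_{A^*,\bT}(\bar f)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\Phi=\Phi_{\bT}$ and $\Delta=\Delta_{\bT}$. For $a\in\C^d$, put
\[W(a)=\exp(a_1T_1+\cdots+a_dT_d),\qquad E(a)=W(-a)^*AW(a).\]
We first show that $E$ has polynomial growth. With $q=s+d-1$ we have $\|\Phi^n(I)\|\leq C(1+n)^q$. Hence, for $t>0$,
\[\|e^{t\Delta}(I)\|\leq e^{-t}\sum_{n\geq0}\frac{t^n}{n!}\|\Phi^n(I)\|\leq C(1+t)^q.\]
The integral of $\bar w^\alpha w^\beta$ against $(\pi t)^{-d}e^{-|w|^2/t}\,dw$ is $\alpha!\,t^{|\alpha|}$ if $\alpha=\beta$, and $0$ otherwise. Expanding in power series, we get
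\[e^{t\Delta}(X)=c_t\int_{\C^d}W(w)^*XW(w)\,e^{-|w|^2/t}\,dw,\qquad c_t=e^{-t}(\pi t)^{-d}.\]
In particular, for $h,h'\in\cH$,
\[\inner{e^{t\Delta}(E(a))h}{h'}=c_t\int\inner{AW(w+a)h}{W(w-a)h'}\,e^{-|w|^2/t}\,dw.\]
Since $|w|^2=\frac12|w+a|^2+\frac12|w-a|^2-|a|^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{E:gauss}
\|e^{t\Delta}(E(a))\|\leq\|A\|\,e^{|a|^2/t}\,\|e^{t\Delta}(I)\|\leq Ce^{|a|^2/t}(1+t)^q.
\end{equation}
Now $\Delta^m(E(a))=W(-a)^*\Delta^m(A)W(a)=0$. So $e^{t\Delta}(E(a))$ is a polynomial in $t$ of degree less than $m$, and its $m$-th differences vanish:
\[E(a)=\sum_{k=1}^m(-1)^{k-1}\binom mk e^{kt\Delta}(E(a)).\]
Taking $t=1+|a|^2$ and using \eqref{E:gauss}, we obtain $\|E(a)\|\leq C(1+|a|^2)^q$.

The characters of $\C^d$ are $e_a(z)=\exp\sum_j(a_jz_j-\bar a_j\bar z_j)$. Every Schwartz function can be written uniquely as $f=\int\hat f(a)e_a\,da$ with $\hat f$ a Schwartz function. Define
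\[u(f)=\int_{\C^d}\hat f(a)E(a)\,da.\]
The derivative $\partial/\partial a_j$ sends $e_a$ to $z_je_a$ and $E(a)$ to $E(a)T_j$. Likewise, $-\partial/\partial\bar a_j$ sends $e_a$ to $\bar z_je_a$ and $E(a)$ to $T_j^*E(a)$. Integration by parts gives the last two identities in (i) for Schwartz functions. Consequently
\[u\big((|z|^2-1)^mf\big)=\Delta^m(u(f))=\int\hat f(a)\Delta^m(E(a))\,da=0.\]
A Schwartz function vanishing near the sphere is divisible by $(|z|^2-1)^m$ in the Schwartz class, so it is annihilated by $u$. We may therefore extend $u$ to $C^\infty(\C^d)$ by $u(f)=u(\chi f)$. The extension satisfies (ii) and the last two identities in (i), and it satisfies (iii) with $r=2q+2d+1$. For $0<\epsilon<1$,
\[u(1)=u(\chi(\epsilon\,\cdot))=\int\hat\chi(a)E(\epsilon a)\,da,\]
and the right side tends to $\chi(0)E(0)=A$ as $\epsilon\to0$. Finally, (iv) follows from $\overline{e_a}=e_{-a}$ and $E(a)^*=W(a)^*A^*W(-a)$.
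\end{proof}

From here through Proposition \ref{P:arcs}, $\bT$ is an $m$-isometric tuple and $u=u_{I,\bT}$. For a closed set $F\subseteq\C^d$, let
\[\cH(F)=\{h\in\cH: u(f)h=0\text{ for all }f\in C_c^\infty(\C^d\setminus F)\},\]
and let $P(F)$ be the orthogonal projection onto $\cH(F)$. For $h\in\cH(F)$ and any smooth $f$, the vector $u(f)h$ depends only on the values of $f$ near $F$. The spaces $\cH(F)$ replace the generalized eigenspaces, and part (iii) below replaces \cite[Proposition 2.4]{Le}.

\begin{proposition}\label{P:subspaces}
\begin{enumerate}[(i)]
\item $\cH(F)$ is invariant for $\bT$, and $P(F)$ belongs to the von Neumann algebra $W^*(\bT)$. The space $\cH(F)^\perp$ is the closed span of the ranges of the $u(f)$ with $f\in C_c^\infty(\C^d\setminus F)$.
\item $\cH(\bigcap_iF_i)=\bigcap_i\cH(F_i)$ for any family of closed sets.
\item If $F\cap F'=\emptyset$, then $\cH(F)\perp\cH(F')$. In particular, $\cH(\emptyset)=\{0\}$.
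\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from $u(f)T_j=u(z_jf)$, $u(f)\in C^*(\bT)$ and $u(f)^*=u(\bar f)$. Part (ii) holds because a test function supported off $\bigcap F_i$ is a finite sum of test functions, each supported off some $F_i$. For (iii), choose real test functions $f$ and $g$, supported off $F$ and off $F'$ respectively, with $f+g=1$ near the sphere. If $h\in\cH(F)$ and $h'\in\cH(F')$, then $\inner h{h'}=\inner{u(f)h}{h'}+\inner h{u(g)h'}=0$.
\end{proof}

All three cases of Theorem \ref{T:main} will follow from one criterion.

\begin{theorem}\label{T:criterion}
Suppose that
\begin{equation}\label{E:disjoint}
u(f)u(g)=0\quad\text{for all test functions $f,g$ with disjoint supports.}
\end{equation}
Then $\bT=\bS+\bN$ is a Jordan tuple, with $\bS$ in the center of $C^*(\bT)$.
\end{theorem}

\begin{proof}
Condition \eqref{E:disjoint} says that $\ran u(g)\subseteq\cH(\supp g)$. By Proposition \ref{P:subspaces}, $\cH(F)^\perp$ is then the closed span of the spaces $\cH(F')$ with $F'$ compact and disjoint from $F$. So $\cH(F)$ reduces $\bT$, and $P(F)$ is central in $W^*(\bT)$.

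Let $0<\epsilon<1$. Choose closed balls $F_1,\ldots,F_\ell$ of radius $\epsilon$ with centers $\lambda^1,\ldots,\lambda^\ell$ on the sphere, and test functions $f_i$ supported in $F_i$, such that $\sum f_i=1$ near the sphere. Since $\sum u(f_i)=I$, we have $\bigvee P(F_i)=I$. Hence there are mutually orthogonal central projections $P_i\leq P(F_i)$ with sum $I$. Define a spherical unitary $\bS^\epsilon$ by
\[S_j^\epsilon=\sum_i\lambda_j^iP_i.\]
If $F$ is a closed ball with center $\lambda$ and radius $\delta$, then $P_iP(F)=0$ unless $|\lambda^i-\lambda|\leq\epsilon+\delta$. Therefore
\begin{equation}\label{E:local}
\|(S_j^\epsilon-\lambda_j)P(F)\|\leq\epsilon+\delta.
\end{equation}
Applied to the balls that define $\bS^\delta$, this gives $\|S_j^\epsilon-S_j^\delta\|\leq\epsilon+\delta$. Thus $\bS^\epsilon$ converges in norm, as $\epsilon\to0$, to a spherical unitary $\bS$ in the center of $W^*(\bT)$.

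Fix $j$ and let $r$ be as in Proposition \ref{P:calculus}. The test function
\[g_i(z)=(z_j-\lambda_j^i)^{r+1}\chi\big((z-\lambda^i)/\epsilon\big)\]
agrees with $(z_j-\lambda^i_j)^{r+1}$ near $F_i$, and $\|g_i\|_r\leq C\epsilon$ with $C$ independent of $i$ and $\epsilon$. It follows that
\[\|(T_j-S_j^\epsilon)^{r+1}\|=\max_i\|(T_j-\lambda_j^i)^{r+1}P_i\|=\max_i\|u(g_i)P_i\|\leq C\epsilon.\]
Hence $(T_j-S_j)^{r+1}=0$, and $\bT$ is a Jordan tuple.

It remains to show that $S_j\in C^*(\bT)$. The operator $D=\sum u(f_i)^*u(f_i)$ satisfies $D\geq I/\ell$. Put $V_i=u(f_i)D^{-1/2}\in C^*(\bT)$. Then $\sum V_i^*V_i=I$ and $V_i=P(F_i)V_i$, so
\[S_j-\sum_i\lambda_j^iV_i^*V_i=\sum_iV_i^*(S_j-\lambda_j^i)P(F_i)V_i.\]
Passing to the limit in \eqref{E:local} shows that $\|(S_j-\lambda_j^i)P(F_i)\|\leq\epsilon$. So the right side has norm at most $\epsilon$, and $\epsilon$ was arbitrary.
\end{proof}

Call a pair $(f,g)$ of test functions \emph{separated} if there is a holomorphic affine polynomial $p$ with
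\begin{equation}\label{E:separated}
\re p\geq1\ \text{ on }\supp f,\qquad |p|\leq\tfrac12\ \text{ on }\supp g.
\end{equation}
If the supports are at distance at least $\delta>0$ and have diameters at most $\delta/4$, then the pair is separated. Indeed, take $\omega\in\supp f$, $\lambda\in\supp g$ and $p(z)=2\inner{z-\lambda}{\omega-\lambda}/|\omega-\lambda|^2$. By partitions of unity, a bilinear map that vanishes on separated pairs therefore vanishes on all pairs with disjoint supports.

\begin{proposition}\label{P:adjoint}
If $\bT^*$ is $(B,n)$-isometric for an injective bounded operator $B$, then \eqref{E:disjoint} holds.
\end{proposition}

\begin{proof}
The tuple $\bT^*$ is tempered, and it is also $(B^*,n)$-isometric. Writing $g^\sharp(z)=g(\bar z)$, put $v(g)=u_{B,\bT^*}(g^\sharp)$ and $v'(g)=u_{B^*,\bT^*}(g^\sharp)$. Then $v(1)=B$, $v(z_jg)=T_jv(g)$ and $v(g)^*=v'(\bar g)$. Choose $r$ large enough to serve for $u$, $v$ and $v'$. For a separated pair $(f,g)$ and every $k\geq1$,
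\[u(f)v(g)=u(fp^{-k})\,p(\bT)^k\,v(g)=u(fp^{-k})\,v(p^kg).\]
By \eqref{E:separated}, $\|fp^{-k}\|_r=O(k^r)$ and $\|p^kg\|_r=O(k^r2^{-k})$. Hence $u(f)v(g)=0$. The same argument applies to $v'$. Taking adjoints, we find that
\[u(f)v(g)=u(f)v'(g)=v(g)u(f)=v'(g)u(f)=0\]
whenever $f$ and $g$ have disjoint supports. In particular, the ranges of $v(g)$ and $v(g)^*$ lie in $\cH(\supp g)$.

Fix a test function $f$ with support $F$, and let $h\in\cH(F)+\ran u(f)$. If $g$ is a test function supported off $F$, then $v(g)h=v'(g)h=0$, by what we just proved and Proposition \ref{P:subspaces}(iii). Consequently, for every test function $\varphi$ equal to $1$ near $F$,
\[Bh=v(\varphi)h\in\cH(\supp\varphi).\]
Proposition \ref{P:subspaces}(ii) gives $Bh\in\cH(F)$, and in the same way $B^*h\in\cH(F)$. Thus $P(F)$ commutes with $B$, and
\[B(I-P(F))u(f)=(I-P(F))Bu(f)=0.\]
Since $B$ is injective, $\ran u(f)\subseteq\cH(F)$. This is \eqref{E:disjoint}.
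\end{proof}

\begin{proposition}\label{P:finite}
If $\bT$ lies in a finite von Neumann algebra $\cM$, then \eqref{E:disjoint} holds.
\end{proposition}

\begin{proof}
Let $p$ be a holomorphic affine polynomial. For real $t$, put
\[P_t=P(\{\re p\leq t\}),\qquad Q_t=P(\{\re p\geq t\}).\]
We shall prove that $I-P_t\leq Q_t$.

Take finitely many test functions $f_i$ supported in $\{\re p>t\}$ and $g_k$ supported in $\{\re p<t\}$. Let $X$ be the row operator with entries $u(f_i)$, and $Y$ the row operator with entries $u(g_k)$. We claim that
\begin{equation}\label{E:ranges}
\ran X\cap\ran Y=\{0\}.
\end{equation}
Suppose that $h=\sum u(f_i)\xi_i=\sum u(g_k)\eta_k$. Choose compact rectangles $K_1\subset\{\re\zeta>t\}$ and $K_2\subset\{\re\zeta<t\}$ in $\C$ containing the sets $\bar p(\supp f_i)$ and $\bar p(\supp g_k)$, respectively. The functions
\[\psi_1(\zeta)=\sum_iu\Big(\frac{f_i}{\zeta-\bar p}\Big)\xi_i,\qquad \psi_2(\zeta)=\sum_ku\Big(\frac{g_k}{\zeta-\bar p}\Big)\eta_k\]
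are holomorphic off $K_1$ and off $K_2$, respectively, and both solve the equation $(\zeta-p(\bT)^*)\psi(\zeta)=h$. For large $|\zeta|$, both equal $(\zeta-p(\bT)^*)^{-1}h$. Hence they agree on the connected set $\C\setminus(K_1\cup K_2)$ and define an entire function vanishing at infinity. By Liouville's theorem $h=0$, which proves \eqref{E:ranges}.

Let $\tau$ be a normal tracial state on $\cM$, extended to square matrices over $\cM$ by summing along the diagonal. For a row $Z$ over $\cM$, let $\rk Z$ be the trace of its range projection, so that $\rk Z\leq1$. By the polar decomposition, $\rk Z$ is also the trace of the projection onto $(\ker Z)^\perp$. By \eqref{E:ranges}, the row $[X\ Y]$ has kernel $\ker X\oplus\ker Y$. Therefore
\[\rk X+\rk Y=\rk\,[X\ Y]\leq1.\]
As the two families of test functions grow, the range projections of $X$ and $Y$ increase to $I-P_t$ and $I-Q_t$. By normality,
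\begin{equation}\label{E:trace}
\tau(P_t)+\tau(Q_t)\geq1\quad\text{for every real }t.
\end{equation}

Fix $t$ and put $Q=Q_t\wedge(I-P_t)$. By Proposition \ref{P:subspaces}, $Q_s\leq Q$ for $s>t$, and $P_s$ decreases to $P_t$ as $s$ decreases to $t$. So \eqref{E:trace} gives $\tau(Q)\geq\tau(I-P_t)$. Since $\cM$ is finite, its normal tracial states form a faithful family. Hence $I-P_t=Q\leq Q_t$.

Finally, let $(f,g)$ be separated by $p$, and take $t=3/4$. Then
\[\ran u(f)\subseteq(I-P_t)\cH\subseteq Q_t\cH\subseteq\ker u(g).\]
So $u(g)u(f)=0$ for separated pairs, and hence for all pairs with disjoint supports.
\end{proof}

The next proposition is stated with an intertwining operator for use in Section \ref{S:weights}. For Theorem \ref{T:main} we only need $\bR=\bT$ and $V=I$.

\begin{proposition}\label{P:arcs}
Let $\bR$ be a commuting tuple on a Hilbert space. Assume that $\bR$ has the splitting property and that $\sigma(\bR)$ contains no arc. If there is a bounded operator $V$ with dense range such that $VR_j=T_jV$ for all $j$, then \eqref{E:disjoint} holds.
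\end{proposition}

\begin{proof}
We first show that $Vh\in\cH(\sigma_{\bR}(h))$ for every $h$. If $\lambda\notin\sigma_{\bR}(h)$, then $Vh=\sum_j(z_j-T_j)k_j(z)$ with $k_j$ holomorphic on a polydisc $U$ centered at $\lambda$. Fix $f\in C_c^\infty(U)$. For a holomorphic function $k=\sum(z-\lambda)^\alpha k_\alpha$ from $U$ to $\cH$, the series
\[L(k)=\sum_\alpha u\big((z-\lambda)^\alpha f\big)k_\alpha\]
converges absolutely, by Cauchy's estimates and Proposition \ref{P:calculus}(iii). Since $L(z_jk)=L(T_jk)$, we get $u(f)Vh=L(Vh)=0$. A partition of unity now proves the assertion.

For an open set $O\subseteq\C^d$, let $\Pi(O)$ be the projection onto the closed span of $\{Vh:\sigma_{\bR}(h)\subseteq O\}$. Then $\Pi(\C^d)=I$. By the first paragraph and Proposition \ref{P:subspaces},
\begin{equation}\label{E:Pi}
\begin{aligned}
\Pi(O)&=0&&\text{if }O\cap\sigma(\bR)=\emptyset,\\
\Pi(O)\Pi(O')&=0&&\text{if }O\cap O'=\emptyset,\\
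u(f)\Pi(O)=\Pi(O)u(f)&=0&&\text{if }O\cap\supp f=\emptyset.
\end{aligned}
\end{equation}
Let $\epsilon>0$. By the splitting property, $\Pi(O)$ is the supremum of the $\Pi(O')$, where $O'$ runs through the open subsets of $O$ of diameter less than $\epsilon$. The supremum of finitely many projections with average $D$ is the strong limit of $I-(I-D)^k$. Hence $\Pi(O)$ lies in the strongly closed linear span of the nonempty products of these $\Pi(O')$.

Suppose that $f$ and $g$ have disjoint supports and $u(f)u(g)\neq0$. Call a sequence $(O_1,\ldots,O_k)$ of open sets a \emph{chain} if
\[u(f)\Pi(O_1)\cdots\Pi(O_k)u(g)\neq0.\]
By \eqref{E:Pi}, every member of a chain meets $\sigma(\bR)$, consecutive members meet each other, the first meets $\supp f$, and the last meets $\supp g$. By the preceding paragraph, any one member can be replaced by a nonempty string of its open subsets of diameter less than $\epsilon$ so that the result is again a chain. Starting with $\mathcal C_0=(\C^d)$, we obtain a chain $\mathcal C_n$ by replacing the members of $\mathcal C_{n-1}$ one after another in this way, with $\epsilon=2^{-n}$.

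Assign $[0,1]$ to the member of $\mathcal C_0$. Whenever a member is replaced by a string, partition its interval into consecutive subintervals of equal length, one for each member of the string. Let $\gamma_n$ be a step function whose value on the interval of each member $O$ of $\mathcal C_n$ is a point of $O\cap\sigma(\bR)$. For $k\geq n\geq1$ we have $|\gamma_k-\gamma_n|\leq2^{-n}$, and the jumps of $\gamma_n$ are at most $2^{1-n}$. So $\gamma_n$ converges uniformly to a continuous path in $\sigma(\bR)$ from a point of $\supp f$ to a point of $\supp g$. The image of a path with distinct endpoints contains an arc, a contradiction.
\end{proof}

We now examine the two summands of a Jordan tuple.

\begin{proposition}\label{P:Jordan}
Let $\bT=\bS+\bN$ be a Jordan tuple, let $N_0=\sum_jS_j^*N_j$, and let $A$ be a bounded operator.
\begin{enumerate}[(i)]
\item If $\bT$ is $(A,m)$-isometric, then $A$ commutes with $\bS$. In particular, $\bS$ is a spherical $A$-isometry.
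\item If $A$ is positive and commutes with $\bS$, then $\bT$ is $(A,m)$-isometric if and only if $AN_0^k\bN^\alpha=0$ whenever $2k+|\alpha|\geq m$.
\item If $\bT=\bS'+\bN'$, where $\bS'$ is a spherical isometry and $\bN'$ is a nilpotent tuple commuting with $\bS'$, then $\bS'=\bS$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The map $\Delta_{\bT}-\Delta_{\bS}$ is nilpotent and commutes with $\Delta_{\bT}$. So some power of $\Delta_{\bS}$ annihilates $A$, and $\Phi_{\bS}^n(A)$ is a polynomial in $n$. This polynomial is bounded, because $\Phi_{\bS}$ is a contraction. Hence $\Phi_{\bS}(A)=A$.

It is well known that this forces $A$ to commute with $\bS$; here is the argument. Let $\mathsf E$ be the spectral measure of $\bS$. Let $F\ni\lambda$ and $F'\ni\omega$ be Borel subsets of the sphere of diameter at most $\delta$. The operator $X=\mathsf E(F)A\mathsf E(F')$ is fixed by $\Phi_{\bS}$, so
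\[\tfrac12|\omega-\lambda|^2\|X\|\leq|1-\inner\omega\lambda|\,\|X\|=\|\Phi_{\bS}(X)-\inner\omega\lambda X\|\leq2d\delta\|X\|.\]
Cutting into small pieces, we get $\mathsf E(F)A\mathsf E(F')=0$ for disjoint compact sets, and then for disjoint Borel sets by regularity. Thus $A$ commutes with $\mathsf E$.

(ii) We may assume that $A\neq0$. By Fuglede's theorem, the commutant of $\bS$ is a $*$-algebra, and $N_0,\ldots,N_d$ are commuting nilpotents in it. For $X$ in this commutant,
\[\Delta_{\bT}(X)=N_0^*X+XN_0+\sum_{j=1}^dN_j^*XN_j.\]
The multinomial theorem gives
\[\Delta_{\bT}^n(A)=\sum_{k+l+|\alpha|=n}\frac{n!}{k!\,l!\,\alpha!}\,(N_0^k\bN^\alpha)^*A\,N_0^l\bN^\alpha.\]
Let $w$ be the largest value of $2k+|\alpha|$ for which $AN_0^k\bN^\alpha\neq0$. In a nonzero term of the sum, the numbers $2k+|\alpha|$ and $2l+|\alpha|$ are at most $w$ and add up to $2n$. For $n>w$ there is no such term. For $n=w$, all nonzero terms have $k=l$, so they are positive, and there is at least one. Thus $\Delta_{\bT}^m(A)=0$ if and only if $m>w$.

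(iii) By (ii), $\bT$ is $m$-isometric for some $m$. Since $S_j'$ commutes with $\bT$, we have $\Delta_{\bT}^m(S_j')=\Delta_{\bT}^m(I)S_j'=0$. By (i), $S_j'$ commutes with $\bS$. So all the entries of $\bS,\bN,\bS',\bN'$ commute, and $\bS'=\bS+(\bN-\bN')$ is a $1$-isometric Jordan tuple. Now (ii) gives $\bN=\bN'$.
\end{proof}

\begin{poOne}
A tuple with totally disconnected spectrum has the splitting property. Indeed, partition $\sigma(\bT)$ into finitely many compact sets $K_i$ of small diameter. By Taylor's idempotent theorem \cite{Taylor}, there are idempotents $E_i$ commuting with $\bT$, with sum $I$, such that the restriction of $\bT$ to $E_i\cH$ has spectrum $K_i$. Then $h=\sum E_ih$ and $\sigma_{\bT}(E_ih)\subseteq K_i\cap\sigma_{\bT}(h)$.

In cases (a), (b) and (c), condition \eqref{E:disjoint} now follows from Propositions \ref{P:adjoint}, \ref{P:finite} and \ref{P:arcs}, respectively. By Theorem \ref{T:criterion}, $\bT$ is a Jordan tuple with $\bS$ in the center of $C^*(\bT)$. Case (a) includes the case in which $\bT^*$ is $m$-isometric.

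Proposition \ref{P:Jordan} gives uniqueness, and it shows that a Jordan tuple is $m$-isometric exactly when \eqref{E:relations} holds. The relations \eqref{E:relations} for $\bT^*=\bS^*+\bN^*$ are the adjoints of those for $\bT$. So the adjoint of an $m$-isometric Jordan tuple is $m$-isometric. In particular, every such tuple falls under (a), and its summand $\bS$ lies in the center of $C^*(\bT)$.
\end{poOne}

The relations \eqref{E:relations} give $\bN^\alpha=0$ for $|\alpha|=m$. For $d\geq2$ this order cannot be lowered. If $J$ is the nilpotent Jordan block of size $m$, then $[I,J,0,\ldots,0]$ has $N_0=0$ and is therefore $m$-isometric.

\begin{example}
Let $\bT$ be a toral $m$-isometric tuple, which means that $\Delta_{T_1}^{m_1}\cdots\Delta_{T_d}^{m_d}(I)=0$ whenever $m_1+\cdots+m_d=m$. Then $\bT/\sqrt d$ is $m$-isometric. Suppose that each $T_j$ is invertible. Then $T_j^{*n}T_j^n$ is a polynomial in $n\in\mathbb Z$, so Fourier series define a multiplicative calculus $\varphi\mapsto\varphi(T_j)$ for smooth functions on the circle. Dividing $\varphi(\zeta)$ by $z_j-\zeta$ shows that
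\[\sigma_{\bT}(\varphi(T_j)h)\subseteq\sigma_{\bT}(h)\cap\{z:z_j\in\supp\varphi\}.\]
By partitions of unity in each variable, $\bT$ has the splitting property. Hence, if $\sigma(\bT)$ contains no arc, then $\bT$ is a commuting tuple of unitaries plus a commuting nilpotent tuple.
\end{example}

The next two examples prove parts (a) and (b) of Theorem \ref{T:sharp}.

\begin{example}
A von Neumann algebra that is not finite contains a non-unitary isometry $V$. Put $e_n=V^n(I-VV^*)V^{*n}$ and
\[D=V\Big(I+\sum_{n\geq0}\Big(\sqrt{\tfrac{n+2}{n+1}}-1\Big)e_n\Big).\]
This is the direct sum of a unitary and copies of the Dirichlet shift. So $\bT=[D,0,\ldots,0]$ is $2$-isometric and $\|D^n\|=\sqrt{n+1}$.

Suppose that $\bT=\bS+\bN$ with $\bS$ a spherical isometry and $\bN$ a nilpotent tuple commuting with $\bS$. Then $S_2,\ldots,S_d$ are nilpotent, so $\Delta_{\bS}-\Delta_{S_1}$ is nilpotent and commutes with $\Delta_{\bS}$. Hence $S_1^{*n}S_1^n$ is a bounded polynomial in $n$, and $S_1$ is an isometry. If $k\geq0$ is the largest integer with $N_1^k\neq0$, the binomial theorem gives $\|D^n\|/\binom nk\to\|N_1^k\|>0$. This contradicts $\|D^n\|=\sqrt{n+1}$.
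\end{example}

\begin{example}
Parametrize a rectifiable arc $\Gamma$ in the sphere by an injective Lipschitz map $\gamma$ on $[0,1]$. Let $\cH$ be the Sobolev space with norm $\|h\|^2=\int_0^1(|h|^2+|h'|^2)$, and let $T_jh=\gamma_jh$. The isometry $h\mapsto(h,h')$ identifies $\bT$ with a restriction of the Jordan tuple on $L^2\oplus L^2$ with entries
\[\begin{pmatrix}\gamma_j&0\\ \gamma_j'&\gamma_j\end{pmatrix}.\]
That tuple satisfies \eqref{E:relations} with $m=3$, so $\bT$ is $3$-isometric. If $\lambda\notin\Gamma$, then $\sum(\gamma_j-\lambda_j)b_j=1$ for some Lipschitz functions $b_j$. If $\lambda=\gamma(t)$, then all functions in $\sum(T_j-\lambda_j)\cH$ vanish at $t$. Thus $\sigma(\bT)=\Gamma$.

Let $N$ commute with $\bT$, and fix $t$. The functional $h\mapsto(Nh)(t)$ vanishes on $\sum(T_j-\gamma_j(t))\cH$. This space contains the functions vanishing near $t$, which are dense among those vanishing at $t$. Hence $(Nh)(t)=c(t)h(t)$ for a scalar $c(t)$. It follows that no nonzero nilpotent commutes with $\bT$. But $\bT$ itself is not a spherical isometry, because $\sum_j\|T_j1\|^2=1+\int_0^1|\gamma'|^2>\|1\|^2$.
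\end{example}

\section{On $(A,m)$-isometric tuples}\label{S:weights}

Let $A$ be positive and let $\bT$ be $(A,m)$-isometric. The operators $T_j$ need not be bounded for the seminorm defined by $A$. We therefore replace $A$ by
\[G=\sum_{k=0}^{m-1}\Delta_{\bT}^k(A).\]
We have $G-\Delta_{\bT}(G)=A$, that is, $2G=A+\Phi_{\bT}(G)$. Iterating, we get
\begin{equation}\label{E:iterate}
G=\sum_{n<L}2^{-n-1}\Phi_{\bT}^n(A)+2^{-L}\sum_{k<m}\binom Lk\Delta_{\bT}^k(G).
\end{equation}
Letting $L\to\infty$, we conclude that
\begin{equation}\label{E:G}
A\leq2G,\qquad\Phi_{\bT}(G)\leq2G,\qquad\Delta_{\bT}^m(G)=0.
\end{equation}

Let $\widehat\cH$ be the closure of the range of $G^{1/2}$, and regard $V=G^{1/2}$ as an operator from $\cH$ to $\widehat\cH$. It has dense range, and it is invertible if $A$ is. By \eqref{E:G}, there are unique bounded operators $\widehat T_j$ and $\widehat A\geq0$ on $\widehat\cH$ with
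\[\widehat T_jV=VT_j,\qquad V^*\widehat AV=A.\]

\begin{theorem}\label{T:positive}
Let $A$ be a bounded positive operator and let $\bT$ be an $(A,m)$-isometric tuple. Suppose that $A$ and $\bT$ lie in a finite von Neumann algebra, or that $\bT$ satisfies condition (c) of Theorem \ref{T:main}, or that it satisfies condition (a) with $B$ positive. Then $\widehat\bT=\widehat\bS+\widehat\bN$ is a Jordan tuple satisfying \eqref{E:relations}, and $\widehat\bS$ is a spherical $\widehat A$-isometry.

In particular, if $A$ is invertible, then $\bT$ is a spherical $A$-isometry plus a commuting nilpotent tuple.
\end{theorem}

\begin{proof}
Since $V$ has dense range and $V^*\Delta_{\widehat\bT}(X)V=\Delta_{\bT}(V^*XV)$, the tuple $\widehat\bT$ is commuting, $m$-isometric and $(\widehat A,m)$-isometric.

Suppose that $A$ and $\bT$ lie in a finite algebra $\cM$, and let $e\in\cM$ be the projection onto $\widehat\cH$. The defining identity shows that $\widehat T_je$ commutes with $\cM'$. So $\widehat\bT$ lies in the finite algebra $e\cM e$, and Proposition \ref{P:finite} applies. Under condition (c), Proposition \ref{P:arcs} applies to $\widehat\bT$ with $\bR=\bT$. Under condition (a) with $B$ positive, the operator $VBV^*$ is injective and $\widehat\bT^*$ is $(VBV^*,n)$-isometric, so Proposition \ref{P:adjoint} applies. In every case, Theorem \ref{T:criterion} and Proposition \ref{P:Jordan} give the first assertion.

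If $A$ is invertible, put $S_j=V^{-1}\widehat S_jV$ and $N_j=V^{-1}\widehat N_jV$. Then $\Phi_{\bS}(A)=V^*\Phi_{\widehat\bS}(\widehat A)V=A$.
\end{proof}

The same change of weight turns affiliated tuples into bounded ones.

\begin{poTwo}
(a) Define $G\in\aM$ as above. All the operators in \eqref{E:iterate} are linear combinations of the finitely many operators $\Delta_{\bT}^k(A)$, $k<m$. The intersection of their domains is a core for every such combination. Evaluating quadratic forms on this core and letting $L\to\infty$, we see that \eqref{E:G} holds in $\aM$.

Since $0\leq A\leq2G$ and $A$ is injective, $V=G^{1/2}$ is injective and hence invertible in $\aM$. Put
\[\widehat T_j=VT_jV^{-1},\qquad\widehat A=V^{-1}AV^{-1}.\]
By \eqref{E:G}, $\sum\widehat T_j^*\widehat T_j\leq2I$ and $0\leq\widehat A\leq2I$. So these operators are bounded and belong to $\cM$. The tuple $\widehat\bT$ is $m$-isometric and $(\widehat A,m)$-isometric. By Theorem \ref{T:main}(b), it is a Jordan tuple $\widehat\bS+\widehat\bN$ in $\cM$, with $\widehat\bN^\alpha=0$ for $|\alpha|=m$. By Proposition \ref{P:Jordan}(i), $\Phi_{\widehat\bS}(\widehat A)=\widehat A$. Hence $S_j=V^{-1}\widehat S_jV$ and $N_j=V^{-1}\widehat N_jV$ give the required decomposition. If $\bT$, $A$ and $A^{-1}$ are bounded, then so are $V$ and $V^{-1}$.

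(b) We may assume that $\cM=M_n(L^\infty(\Omega))$. Then $\aM$ consists of all measurable $M_n(\C)$-valued functions on $\Omega$. By \cite[Theorem 1.1]{Le} and its proof, the diagonalizable parts of the members of an $(A,m)$-isometric tuple of matrices form a spherical $A$-isometry. The diagonalizable part of a matrix is a semialgebraic, and hence Borel, function of the matrix. Taking it at almost every point of $\Omega$ defines $\bS$, and $\bN=\bT-\bS$ satisfies $N_j^n=0$.
\end{poTwo}

\begin{example}
Unbounded summands cannot be avoided in Theorem \ref{T:weights}, even when $A$ and $\bT$ are bounded. The same phenomenon underlies the Jordan--Chevalley decomposition in type I algebras studied by Nayak and Shekhawat \cite{NS}. Take unimodular numbers $\zeta_n\neq1$ tending to $1$, and let
\[T_n=\begin{pmatrix}1&1&0\\0&1&1\\0&0&\zeta_n\end{pmatrix}.\]
Each $T_n$ is similar to a $3$-isometry, so it is $(A_n,3)$-isometric for a positive definite $A_n$ of norm one. An $A_n$-isometry is diagonalizable. So the only possible summand is $S_n=I+(T_n-I)^2/(\zeta_n-1)$, and $\|S_n\|\to\infty$.
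\end{example}

It remains to prove Theorem \ref{T:sharp}(c). Let $\cM$ be finite and not of bounded degree. Then $\cM$ has a summand of type II$_1$, or summands of type I$_n$ for infinitely many $n$. In either case it contains mutually orthogonal, non-unital copies of $M_n(\C)$ for $n=1,2,\ldots$, and every bounded sequence of matrices in these copies defines an element of $\cM$. We identify $\C^n$ with $\C[x]/(x^n)$, taking the monomials as an orthonormal basis, and write $J_n$ for multiplication by $x$.

\begin{example}
Let $J=\bigoplus J_n$, $T=I+J$ and $A=I-J^2J^{*2}$. Then $A$ is a projection and $AJ^2=0$. So $T^{*k}AT^k=(I+kJ)^*A(I+kJ)$, and $T$ is $(A,3)$-isometric.

Suppose that $T=S+N$ in $\aM$, with $S^*AS=A$, $SN=NS$ and $N^k=0$. Every $Z\in\aM$ commuting with $J$ satisfies $AZ=AZA$, so $Z\mapsto AZ$ is multiplicative on the commutant of $J$. On the range of $A$ we thus have two decompositions
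\[AT=A+AJ=AS+AN\]
into an isometry and a commuting nilpotent, and the first isometry is the identity. Proposition \ref{P:Jordan}(iii) gives $AS=A$. Hence $D=I-S=(I-A)D$ lies in $J^2\aM$. Since $D$ commutes with $J$, we have $D^i\in J^{2i}\aM$ for all $i$. Expanding $0=N^k=(J+D)^k$ now gives $J^k\in J^{k+1}\aM$. Multiplying on the left by the unit of the copy of $M_{k+1}(\C)$, we get $J_{k+1}^k=0$, which is false.
\end{example}

\begin{example}
On $\C[x]/(x^n)$, let
\[D_n=\frac{J_n}{4n},\qquad Y_n=I-\frac1{4n}\,x^2\frac d{dx},\qquad Z_n=Y_n+D_n.\]
Both $Y_n$ and $Z_n$ are within $1/2$ of $I$. We have $Y_nD_n-D_nY_n=-D_n^2$, which is equivalent to $Y_n^2-2Z_nY_n+Z_n^2=0$. Define $T,A\in\cM$ to be
\[\begin{pmatrix}(Z_n^*)^{-1}&0\\0&Y_n\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&I\\I&0\end{pmatrix}\]
in the copy of $M_{2n}(\C)$, and to be the identity on the complement of these copies. Then $A$ is a self-adjoint unitary. The off-diagonal entries of $\Delta_T^2(A)$ are $Z_n^{-2}(Y_n^2-2Z_nY_n+Z_n^2)$ and its adjoint, and the other entries are zero. So $T$ is $(A,2)$-isometric.

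Suppose that $T=S+N$ in $\aM$, with $S^*AS=A$, $SN=NS$ and $N$ nilpotent. Then $S$ is invertible, and it is fixed by the automorphism $\theta(X)=A(X^*)^{-1}A$ of the group of invertible elements of $\aM$. Hence $S$ commutes with $\theta(T)$. Writing $\ad_X(Y)=XY-YX$, we get
\[\ad_T^k(\theta(T))=\ad_N^k(\theta(T))=0\quad\text{for large }k.\]
But the lower right entry of $\theta(T)$ in $M_{2n}(\C)$ is $Z_n$, and for $k\geq1$,
\[\ad_{Y_n}^k(Z_n)=(-1)^kk!\,D_n^{k+1},\]
which is nonzero when $n>k+1$. This contradiction completes the proof of Theorem \ref{T:sharp}.
\end{example}

\end{document}
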